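\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\thesection{\Roman{section}}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gr}{\operatorname{Gr}}

\begin{document}

\title{Betti Numbers of Links of Threefold Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be the link of a normal isolated complex singularity of dimension
three. We prove that $b_2(L)=0$ forces $b_1(L)\leq 1$. Hence the Betti numbers
of links are not arbitrary, which answers a question of Koll\'ar. Every pair
$(b_1,b_2)$ with $b_2\geq 1$ does occur, and only the pair $(1,0)$ is left
undecided. The proof bounds the topology of the dual complex of a resolution
by the weight two part of $H^2(L,\Q)$.
\end{abstract}

\maketitle

\section{Introduction}

Since Mumford's article [M], the link of a normal surface singularity has been
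studied through the intersection form of the exceptional curves of a resolution.
This form is negative definite, and it puts no restriction on the first Betti
number of the link. In higher dimensions links are very flexible. Kapovich and
Koll\'ar [KK] proved that every finitely presented group is the fundamental
group of the link of an isolated threefold singularity, and Koll\'ar [K] proved
that the dual complex of a resolution can have the homotopy type of any
connected finite complex.

The classical restrictions on the cohomology of a link concern its products and
its characteristic classes. For a singularity of dimension $n$, the cup product
$H^i\times H^j\to H^{i+j}$ vanishes rationally when $i,j<n\leq i+j$, by a theorem
of Durfee and Hain [DH]; see also Popescu-Pampu [PP]. After reviewing such
results, Koll\'ar asks in [K, \S 9] whether the sequence of Betti numbers of a
link is arbitrary (Poincar\'e duality being understood), and which cohomology
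algebras occur.

We show that the answer to the first question is negative. The restriction
appears in dimension three, where the link is a $5$-manifold with two
independent Betti numbers $b_1$ and $b_2$. We determine the possible pairs
$(b_1,b_2)$, with one exception. Along the way we obtain a sharp lower bound for
$b_2$ in terms of the dual complex, which may be regarded as a local counterpart
of the inequalities of Castelnuovo and de Franchis for projective surfaces.

The degeneration of the weight spectral sequence reduces the problem to counting
negative eigenvalues of the intersection forms of the double curves on the
components of the exceptional divisor. For degenerations of surfaces, these
forms were studied by Cartwright [Ca1, Ca2], who used the Hodge index theorem
and the Perron--Frobenius theorem to exclude certain dual complexes. We use the
same two local facts. In a degeneration the forms on adjacent components are
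tied together by the triple point formula. For a singularity this formula
becomes a strict inequality, which produces one negative direction for each
double curve. The main work is to find further negative directions when the dual
complex has many loops.

We state the results in the rest of this introduction. Section II expresses the
cohomology of the link in terms of the resolution. Section III contains one local
and one global estimate for the intersection forms. In section IV we cut the dual
complex into pieces on which the two estimates can be compared. Section V
completes the proofs and gives the examples.

\vspace{2mm}

\subsection{} We fix the notation and give the precise statements. Cohomology has
rational coefficients unless others are indicated.

\subsubsection{}\label{res}{\bf The resolution.}\
Let $(S,o)$ be a normal isolated complex singularity of dimension three, with
link $L$. By [H] there is a resolution $\pi:X\to S$ which is the blow-up of an
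ideal supported at $o$, and whose exceptional set
$E=\bigcup_{i\in I}E_i$ is a simple normal crossing divisor. The divisor $E$ is
connected, and there are integers $m_i>0$ such that
$$A=-\sum_{i\in I}m_iE_i$$
is ample on every $E_i$. Blowing up the triple points and then the double curves
preserves these properties. So we may assume that the dual complex $\Delta$ of $E$ is
a simplicial complex. It has $v$ vertices $i\in I$, it has $e$ edges $ij$
corresponding to the irreducible double curves $D_{ij}=E_i\cap E_j$, and its
triangles $ijk$ correspond to the triple points. The homotopy type of $\Delta$
depends only on the singularity [St].

The cohomology of $L$ has a mixed Hodge structure (see [PS, Ch.~6]). We write
$$h^{1,1}(L)=\dim \Gr_F^1\Gr^W_2H^2(L,\C).$$

\subsubsection{}\label{isodef}{\bf Isotropic classes.}\
An {\em isotropic class} on $E$ is a collection of nef classes
$\eta_i\in H^{1,1}(E_i,\R)$, not all zero, such that
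$$\eta_i^2=0\ \ \mbox{for every vertex $i$},\qquad
\eta_i\cdot D_{ij}=\eta_j\cdot D_{ij}\ \ \mbox{for every edge $ij$}.$$
For example, a non-constant morphism from $E$ to a projective curve gives such a
class. These classes play the role of the irrational pencils in the theory of
surfaces.

\subsubsection{}\label{thmA}{\bf Theorem.} {\em

a)\ Let $L$ be the link of a normal isolated threefold singularity. If
$b_2(L)=0$, then $b_1(L)\leq 1$.

b)\ For all integers $b\geq 0$ and $c\geq 1$ there is a normal isolated threefold
singularity whose link has $b_1=b$ and $b_2=c$.}

\vspace{2mm}

The pair $(0,0)$ is realized by $\C^3/\{\pm 1\}$. We do not know whether the pair
$(1,0)$ occurs. Part a) is a consequence of the following more precise result.

\subsubsection{}\label{thmB}{\bf Theorem.} {\em With the notation of
\ref{res}:

a)\ $\Delta$ is homotopy equivalent to a wedge of circles and of connected finite
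complexes $\Delta_{\alpha}$ of dimension $\leq 2$ such that
$$\sum_{\alpha}\max\{0,-3\chi(\Delta_{\alpha})\}\leq h^{1,1}(L).$$

b)\ If $\pi_1(\Delta)$ is not a free product of two non-trivial groups, then
$h^{1,1}(L)\geq -3\chi(\Delta)$.

c)\ Suppose that $H^1(L)$ has weight zero and is not the direct sum of two
non-zero subspaces which annihilate each other under the cup product. Then
$b_1(L)\leq b_2(L)+1$.

d)\ If $E$ carries an isotropic class, then $b_2(L)\geq 1$. If it does not, then
$b_1(L)\leq 2b_2(L)+1$.}

\vspace{2mm}

The inequalities in b) and c) are sharp, see \ref{cusps}.

\subsubsection{}\label{graphex}{\bf Example.}\
We sketch the argument when there are no triple points, so that $\Delta$ is a
graph. Suppose that $b_2(L)=0$. The weight spectral sequence then gives
$\sum_i h^{1,1}(E_i)\leq v+e$.

Since $A\cdot D_{ij}>0$, each double curve has negative square on at least one of
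its two sides. The double curves on $E_i$ are disjoint, so $h^{1,1}(E_i)$ exceeds
the number of negative ones. It follows that each double curve is negative on
exactly one side. On the other side its square is positive, because a double
curve of square zero would define an isotropic class. A surface cannot contain
two disjoint curves of positive square. Hence $e\leq v$, that is,
$b_1(\Delta)\leq 1$.

In the presence of triple points the double curves on $E_i$ may satisfy numerical
relations. Usually their number is controlled by the cycles of double curves. This
fails when the double curves look like one section and many fibres of a
fibration. Section IV deals with such components.

\section{The cohomology of the link}

\subsection{}{\bf The weight spectral sequence.}

\subsubsection{}\label{ss}
Let $\tilde{E}^p$ be the disjoint union of the $p$-fold intersections of the
components of $E$. By Deligne [D], the spectral sequence
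$$H^q(\tilde{E}^{p+1})\Longrightarrow H^{p+q}(E)$$
degenerates at the second page and induces the weight filtration. Its row $q=0$
is the cochain complex of $\Delta$. Therefore
$$\Gr^W_0H^q(E)=H^q(\Delta),\qquad
\Gr^W_qH^q(E)=Z^q:=\ker\big(H^q(\tilde{E}^1)\to H^q(\tilde{E}^2)\big).$$
The inclusion $H^*(\Delta)\to H^*(E)$ is induced by a continuous map $E\to\Delta$,
so it respects cup products.

Let $U$ be a closed regular neighbourhood of $E$ in $X$, with $\partial U=L$. Then
$H^k(U)=H^k(E)$ and $H^k(U,L)\simeq H_{6-k}(E)$. This gives an exact sequence of
mixed Hodge structures
\begin{equation}\label{seq}
0\to H^1(E)\to H^1(L)\to \bigoplus_{i\in I}\Q\cdot E_i\to H^2(E)\to H^2(L),
\end{equation}
whose middle term has type $(1,1)$. The image in $Z^2$ of a divisor
$G=\sum g_iE_i$ is the collection of its restrictions $G|_{E_i}$. See
[PS, Ch.~6], and [EN, III.1.2 and VI.2.2] for the homological form of these facts.

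The next lemma is the usual negativity argument (cf. [M]).

\subsubsection{}\label{negdiv}{\bf Lemma.} {\em
Let $G=\sum g_iE_i$ with $g_i\in\R$. If $(G|_{E_i})^2=0$ for all $i$, then $G=0$.}

\begin{proof}
Put $g_i=m_iy_i$ and $a_{ij}=m_im_j\,A\cdot E_i\cdot E_j$. Then $a_{ij}\geq 0$ for
$i\neq j$, and $\sum_ja_{ij}=-m_i\,A^2\cdot E_i<0$. Hence
$$0=-\sum_im_i(G|_{E_i})^2=A\cdot G^2
=-\sum_{i<j}a_{ij}(y_i-y_j)^2-\sum_im_i(A^2\cdot E_i)\,y_i^2,$$
and all the $y_i$ vanish.
\end{proof}

\subsubsection{}\label{coh}{\bf Proposition.} {\em

a)\ $H^1(E)\to H^1(L)$ is an isomorphism. In particular $H^1(L)$ has weight zero if
and only if $Z^1=0$, and in that case $H^1(L)=H^1(\Delta)$.

b)\ $h^{1,1}(L)\geq \sum_ih^{1,1}(E_i)-e-v$.

c)\ $b_2(L)\geq b_2(\Delta)+h^{1,1}(L)$.}

\begin{proof}
By \ref{negdiv} the map $\bigoplus\Q\cdot E_i\to H^2(E)$ is injective, so a)
follows from (\ref{seq}). The $(1,1)$-part of $Z^2$ is the kernel of a linear map
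$\bigoplus_iH^{1,1}(E_i)\to\C^e$. Taking the $(1,1)$-part of $\Gr^W_2$ in
(\ref{seq}) we get b). Taking $\Gr^W_0$ we see that $H^2(\Delta)$ injects into
$\Gr^W_0H^2(L)$, which gives c).
\end{proof}

\subsection{}{\bf Isotropic classes and the weights.}

\subsubsection{}\label{iso}{\bf Proposition.} {\em

a)\ If $E$ carries an isotropic class, then $b_2(L)\geq 1$.

b)\ If $E$ carries no isotropic class, then $b_1(L)=b_1(\Delta)$.}

\begin{proof}
a) An isotropic class is a non-zero element of $Z^2\otimes\R$. By \ref{negdiv} it
is not the class of a real divisor supported on $E$. By (\ref{seq}), its image in
$\Gr^W_2H^2(L,\R)$ is not zero.

b) Suppose that $Z^1\neq 0$. Being a Hodge structure of weight one, it has a
non-zero part of type $(1,0)$. So there are holomorphic $1$-forms $\omega_i$ on the
$E_i$, not all zero, which agree on the double curves. The forms
$\sqrt{-1}\,\omega_i\wedge\bar{\omega}_i$ are semipositive, have square zero and
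agree on the double curves. Their classes form an isotropic class. Thus under the
hypothesis of b) we have $Z^1=0$, and \ref{coh}\,a) applies.
\end{proof}

\section{The intersection forms of the double curves}

\subsection{}{\bf Curves on one component.}

\subsubsection{}\label{forms}
Fix $i\in I$. Let $\Lambda_i$ be the link of the vertex $i$ in $\Delta$. It is a
graph whose vertices are the neighbours $j$ of $i$. In this subsection we write
$D_j$ for the curve $D_{ij}$ on the surface $E_i$. For $j\neq k$, the number
$D_j\cdot D_k$ is $1$ if $jk$ is an edge of $\Lambda_i$, and $0$ otherwise.

We identify a set $B$ of vertices of $\Lambda_i$ with the full subgraph that it
spans. Let $Q_B$ be the quadratic form $x\mapsto(\sum_{j\in B}x_jD_j)^2$ on $\R^B$.
Let $n(B)$ be the number of its negative eigenvalues, and put
$$p(B)=|B|-n(B).$$
Both numbers are additive over the connected components of $B$, and $n$ does not
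increase when $B$ is replaced by a subset. By the Hodge index theorem, $Q_B$ has at
most one positive eigenvalue, and
\begin{equation}\label{hodge}
h^{1,1}(E_i)\geq n(\Lambda_i)+1.
\end{equation}

A non-empty connected set $C$ is called {\em elliptic} if $Q_C$ is negative
definite, {\em parabolic} if $Q_C$ is negative semidefinite and degenerate, and
{\em hyperbolic} otherwise.

\subsubsection{}\label{basic}{\bf Lemma.} {\em

a)\ If $C$ is parabolic, then $p(C)=1$, and there is a divisor
$F_C=\sum_{j\in C}u_jD_j$ with all $u_j>0$ and with $F_C\cdot D_j=0$ for $j\in C$.
It is nef, numerically non-zero and of square zero. For $j\notin C$ one has
$F_C\cdot D_j>0$ exactly when $j$ is adjacent to $C$.

b)\ Let $C$ be parabolic, and suppose that $F_C\cdot D_j=0$ for all $j\in B$. Then
$B$ has no hyperbolic component, and for each parabolic component $C'$ of $B$ the
divisor $F_{C'}$ is numerically a positive multiple of $F_C$.

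c)\ Any set $B$ has at most one hyperbolic component. If it has one, then its other
components are elliptic.

d)\ If a vertex $j\notin B$ is adjacent to a parabolic component of $B$, then
$n(B\cup\{j\})\geq n(B)+1$.}

\begin{proof}
By the Perron--Frobenius theorem, the largest eigenvalue of $Q_C$ is simple and
has an eigenvector with positive entries. This gives a). By the Hodge index
theorem, the intersection form on the orthogonal complement of $F_C$ is negative
semidefinite with kernel $\R F_C$. This gives b). Part c) follows from b) and the
fact that $Q_B$ has at most one positive eigenvalue.

For d), let $C$ be the parabolic component in question. The coefficient vector $u$
of $F_C$ is orthogonal to $\R^B$. Choose a negative definite subspace
$N\subset\R^B$ of dimension $n(B)$. Let $w$ be the basis vector of $j$ minus its
orthogonal projection to $N$. The vector $w-tu$ is orthogonal to $N$, and its square
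is $Q_{B\cup\{j\}}(w)-2t\,F_C\cdot D_j$. This is negative for large $t$.
\end{proof}

The corank of a form with one positive eigenvalue supported on a graph is the
subject of Colin de Verdi\`ere's theory [CdV]. The bound which we need is proved by
a discrete version of the wedge product argument of Castelnuovo and de Franchis
(cf. [BHPV, IV.5]).

\subsubsection{}\label{cdf}{\bf Proposition.} {\em
Let $C\subset\Lambda_i$ be connected. Then either
$$p(C)\leq 2+b_1(C),$$
or there is a vertex $j\in C$ such that $C-\{j\}$ has a parabolic component.}

\begin{proof}
Suppose that $p(C)\geq 3+b_1(C)$. Then $\dim\ker Q_C\geq 2+b_1(C)$. Fix $x\neq 0$ in
this kernel. To $y\in\ker Q_C$ we assign the $1$-chain of the graph $C$ whose
coefficient on the oriented edge $jk$ is $x_jy_k-x_ky_j$. It is a cycle, because for
every $j\in C$
$$\sum_{k\in C}(D_j\cdot D_k)(x_jy_k-x_ky_j)=0.$$
The space of cycles has dimension $b_1(C)$. So we can choose $y$, not proportional
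to $x$, with $x_jy_k=x_ky_j$ on every edge of $C$.

Let $B=\{j\in C:(x_j,y_j)\neq(0,0)\}$. The ratio $(x_j:y_j)$ is constant on each
component of $B$, hence $B$ has at least two components $B_1$ and $B_2$. The
restrictions of $x$ and $y$ to $B_a$ lie in $\ker Q_{B_a}$ and are not both zero.
Thus neither $B_1$ nor $B_2$ is elliptic, and by \ref{basic}\,c) both are parabolic.

Put $F=F_{B_1}$ and $H=\{j\in C:F\cdot D_j>0\}$. By \ref{basic}\,a) and b), $H$ is the
set of vertices of $C-B_a$ adjacent to $B_a$, for $a=1$ and also for $a=2$. So $H$ is
not empty, and $B_1$, $B_2$ are components of $C-H$. If $H$ is a single vertex, we
are in the second case of the statement.

Suppose that $h=|H|\geq 2$. Let $m\geq 2$ be the number of parabolic components of
$C-H$. By \ref{basic}\,b) we have $p(C-H)=m$, and each of these $m$ components is
adjacent to every vertex of $H$. From \ref{basic}\,d) we get
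$$p(C)\leq m+h-1.$$
Take a spanning tree in each of the $m$ components, and join it by one edge to each
vertex of $H$. The resulting subgraph shows that $b_1(C)\geq (m-1)(h-1)$. Therefore
$$2+b_1(C)-p(C)\geq (m-2)(h-2)\geq 0,$$
contrary to our assumption.
\end{proof}

\subsection{}{\bf The global inequality.}

\vspace{2mm}

We now add up the forms over all the vertices, in the manner of Garland's method
[Ga].

\subsubsection{}\label{global}{\bf Proposition.} {\em
Let $\mathcal E$ be any set of edges of $\Delta$, and put
$B_i=\{j: ij\in\mathcal E\}\subset\Lambda_i$. Then
$$\sum_{i\in I}n(B_i)\geq|\mathcal E|.$$}

\begin{proof}
Let $x_{ij}=-x_{ji}$ be real numbers indexed by the oriented edges of $\Delta$.
Consider the divisor $G_i=\sum_jm_jx_{ij}D_{ij}$ on $E_i$. For arbitrary indices
put $t_{ijk}=m_im_jm_k\,E_i\cdot E_j\cdot E_k$. For every edge $ij$, the ampleness of
$A$ gives
$$a_{ij}=m_im_j\,A\cdot D_{ij}=-t_{iij}-t_{ijj}-\sum_{k\neq i,j}t_{ijk}>0.$$
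Since $m_iG_i^2=\sum_{j,k}t_{ijk}x_{ij}x_{ik}$, we obtain
\begin{align*}
\sum_im_iG_i^2
&=\sum_{\text{edges}}(t_{iij}+t_{ijj})\,x_{ij}^2
-2\sum_{\text{triangles}}t_{ijk}\,(x_{ij}x_{jk}+x_{jk}x_{ki}+x_{ki}x_{ij})\\
&=-\sum_{\text{edges}}a_{ij}\,x_{ij}^2
-\sum_{\text{triangles}}t_{ijk}\,(x_{ij}+x_{jk}+x_{ki})^2.
\end{align*}
This is negative unless $x=0$. The collections $x$ supported on $\mathcal E$ therefore
form a subspace of dimension $|\mathcal E|$ of $\bigoplus_i\R^{B_i}$ on which
$\bigoplus_im_iQ_{B_i}$ is negative definite.
\end{proof}

\subsubsection{}\label{sigma}{\bf Corollary.} {\em
The integer $\sigma=\sum_in(\Lambda_i)-e$ satisfies $0\leq\sigma\leq h^{1,1}(L)$.}

\begin{proof}
Combine \ref{global}, (\ref{hodge}) and \ref{coh}\,b).
\end{proof}

\section{Cutting the dual complex}

The operations of this section are combinatorial. The threefold $X$ and the
surfaces $E_i$ do not change.

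\subsection{}{\bf Arrows and blocks.}

\subsubsection{}\label{arrows}{\bf The construction.}\
We turn some edges of $\Delta$ into {\em arrows}, one at a time. The other edges are
called {\em plain}. At each stage, $T\subset I$ denotes the set of tails of arrows,
and $B_i\subset\Lambda_i$ is the set of those $j$ for which $ij$ is plain. At the
start all the edges are plain.

Suppose that there are a vertex $k\notin T$, a vertex $j\in B_k$ and a parabolic
component $C$ of $B_k-\{j\}$ which is adjacent to $j$. Then we replace the plain edge
$kj$ by an arrow $k\to j$, and we record the divisor $F_k:=F_C$ on $E_k$. It satisfies
\begin{equation}\label{Fk}
F_k\cdot D_{kj}>0,\qquad
F_k\cdot D_{kl}=0\ \ \mbox{if $kl$ is plain just after this step.}
\end{equation}
We repeat this as long as possible. The process ends, since $T$ grows at each step.
Every $k\in T$ is the tail of exactly one arrow, and every arrow lies in a triangle.

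From now on $T$ and $B_i$ refer to the final stage. The connected components of the
sets $B_i$ are called {\em blocks}.

\subsubsection{}\label{blocks}{\bf Lemma.} {\em

a)\ $\sum_in(B_i)-\#\{\mbox{plain edges}\}\leq\sigma$.

b)\ If $k\to j$ is an arrow, then no block of $B_k$ is hyperbolic, and each parabolic
block of $B_k$ is adjacent to $j$ in $\Lambda_k$.

c)\ If $i\notin T$, then every block $C$ of $B_i$ satisfies $p(C)\leq 2+b_1(C)$.

d)\ If $B_r$ has a parabolic block for some $r\notin T$, then $E$ carries an
isotropic class.}

\begin{proof}
a) At the start the left side equals $\sigma$. The step which creates $k\to j$ removes
one plain edge. It lowers $n(B_k)$ by at least one, by \ref{basic}\,d), and it does
not raise $n(B_j)$.

b) This follows from (\ref{Fk}) and \ref{basic}\,a), b).

c) Otherwise, by \ref{cdf}, the set $C-\{j\}$ has a parabolic component for some
$j\in C$. It is a component of $B_i-\{j\}$, and it is adjacent to $j$ since $C$ is
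connected. So a further step would be possible.

d) Let $C$ be such a block. Put $\eta_r=F_C$, and $\eta_i=0$ for the other
$i\notin T$. For $k\in T$ we put $\eta_k=c_kF_k$, and we choose the numbers $c_k\geq 0$
in the reverse of the order in which the arrows were created. Consider an arrow
$k\to j$. If $j\notin T$, or if $j$ entered $T$ after $k$, then the nef class $\eta_j$
is already defined, and we take
$$c_k=(\eta_j\cdot D_{kj})/(F_k\cdot D_{kj}).$$
If $j$ entered $T$ before $k$, then $F_j\cdot D_{kj}=0$ by (\ref{Fk}), and we take
$c_k=0$. In both cases $\eta_k$ and $\eta_j$ have the same degree on $D_{kj}$. On the
double curve of a plain edge both degrees are zero. Hence $(\eta_i)$ is an isotropic
class.
\end{proof}

\subsection{}{\bf The pieces $\Delta_{\alpha}$.}

\subsubsection{}\label{open}{\bf Splitting the arrows.}\
We write $u^+$ for the head of the arrow with tail $u$. Let $K$ be the component of
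the link of $u$ which contains $u^+$, and suppose that $K-\{u^+\}$ is disconnected.
Write $K=K_1\cup K_2$, where $K_1$ and $K_2$ are connected subgraphs which meet only
in $u^+$ and have at least one edge each.

We replace $u$ by two vertices $u_1$ and $u_2$. The link of $u_2$ is $K_2$, and the
link of $u_1$ consists of $K_1$ and the other components of the old link. The arrow
$u\to u^+$ is replaced by the two arrows $u_1\to u^+$ and $u_2\to u^+$. Every other
edge at $u$ is now an edge at exactly one of $u_1$, $u_2$, and it stays plain or stays
an arrow.

The result is again a simplicial complex. Contracting the two new arrows to a point
gives the same space as contracting the old arrow, so the homotopy type is unchanged.
The number of triangles is unchanged, the number of arrows grows, and every arrow
still lies in a triangle. So after finitely many such operations we reach a complex
$\Delta'\simeq\Delta$ in which none is possible.

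An operation has the following effect on the links. The blocks in the link of $u$ do
not contain $u^+$, so each of them passes entirely to $u_1$ or to $u_2$, together with
the edges which join it to $u^+$. In the link of $u^+$ only the vertex $u$ is split,
and this vertex belongs to no block. All the other links are unchanged up to
isomorphism. Hence $\Delta'$ has the following properties.

\vspace{1mm}

(1)\ Its plain edges are those of $\Delta$. Each block of $B_i$ lies in the link of
exactly one vertex over $i$. In every link, the blocks are the components of the
subgraph spanned by the ends of the plain edges.

(2)\ Over $i\notin T$ there is a single vertex, and it is not a tail.

(3)\ Each vertex $u$ over $T$ is the tail of exactly one arrow. Every parabolic block
in its link is adjacent to $u^+$. If $K$ is the component of its link containing
$u^+$, then $K-\{u^+\}$ is connected and non-empty.

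\subsubsection{}\label{pieces}{\bf Separating the vertices.}\
We assume that $\Delta$ is not a point, so that all the links are non-empty. Replace
each vertex of $\Delta'$ by one vertex for each connected component of its link. Let
$\Delta_{\alpha}$ be the connected components of the resulting complex, and let $\nu$
be the number of vertices gained. Then $\Delta'$ is obtained from
$\coprod\Delta_{\alpha}$ by $\nu$ identifications of pairs of vertices. So $\Delta$ is
homotopy equivalent to a wedge of the $\Delta_{\alpha}$ and of circles, and
\begin{equation}\label{euler}
\chi(\Delta)=\sum_{\alpha}\chi(\Delta_{\alpha})-\nu,\qquad
b_2(\Delta)=\sum_{\alpha}b_2(\Delta_{\alpha}).
\end{equation}

A vertex $u$ of $\Delta_{\alpha}$ has a connected link $K_u$. Let $n(u)$ and $p(u)$ be
the sums of $n(C)$ and of $p(C)$ over the blocks $C\subset K_u$, and let $m(u)$ be the
number of parabolic blocks in $K_u$. Define
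$$P(u)=\begin{cases}p(u)+1&\mbox{if $u$ is a tail,}\\
p(u)&\mbox{otherwise.}\end{cases}$$
Let $z_{\alpha}$ be the number of vertices of $\Delta_{\alpha}$ with $P(u)=0$, and put
$$\sigma_{\alpha}=\sum_{u\in\Delta_{\alpha}}n(u)-
\#\{\mbox{plain edges of $\Delta_{\alpha}$}\}.$$

\subsubsection{}\label{book}{\bf Lemma.} {\em

a)\ $\sigma_{\alpha}\geq 0$ for every $\alpha$, and $\sum_{\alpha}\sigma_{\alpha}\leq\sigma$.

b)\ If $E$ carries no isotropic class, then $\nu\leq\sum_{\alpha}z_{\alpha}$.}

\begin{proof}
a) Let $\mathcal E$ be the set of plain edges of $\Delta_{\alpha}$. For each $i$, the set
$\{j:ij\in\mathcal E\}$ is the union of those blocks of $B_i$ which lie in links of
vertices of $\Delta_{\alpha}$. So \ref{global} gives $\sigma_{\alpha}\geq 0$. The second
statement is \ref{blocks}\,a).

b) It is enough to show that, among the vertices $u$ which replace a given vertex $u'$
of $\Delta'$, at most one has $P(u)>0$. If $u'$ lies over $T$, then its link has no
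hyperbolic block, and by (3) all its parabolic blocks lie in the component which
contains the head of its arrow. If $u'$ lies over $i\notin T$, then $B_i$ has no
parabolic block by \ref{blocks}\,d), and at most one hyperbolic block by
\ref{basic}\,c).
\end{proof}

\subsection{}{\bf The Euler characteristic of a piece.}

\subsubsection{}\label{main}{\bf Proposition.} {\em For every $\alpha$ one has
$3\chi(\Delta_{\alpha})+\sigma_{\alpha}\geq 2z_{\alpha}$.}

\begin{proof}
Let $v_{\alpha}$, $e_{\alpha}$, $f_{\alpha}$ be the numbers of vertices, edges and
triangles of $\Delta_{\alpha}$. The links are connected, and
$\sum_u\chi(K_u)=2e_{\alpha}-3f_{\alpha}$. Hence
$$\sum_u\big(2+b_1(K_u)\big)=3v_{\alpha}-2e_{\alpha}+3f_{\alpha}
=3\chi(\Delta_{\alpha})+e_{\alpha}.$$
Each plain edge contributes $2$ to $\sum_u(p(u)+n(u))$, and each arrow has one tail.
Hence $\sum_uP(u)=e_{\alpha}-\sigma_{\alpha}$. With the notation
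$$s(u)=2+b_1(K_u)-P(u)$$
we obtain
$$3\chi(\Delta_{\alpha})+\sigma_{\alpha}=\sum_us(u).$$
If $P(u)=0$, then $s(u)\geq 2$. It remains to show that the sum of $s(u)$ over the
vertices with $P(u)>0$ is non-negative. These vertices are of three kinds.

\vspace{1mm}

{\em (i) The vertex $u$ is a tail.} Let $t(u)\geq 1$ be the number of triangles which
contain the arrow $u\to u^+$. It is the valence of $u^+$ in $K_u$, and also the valence
of $u$ in $K_{u^+}$. By (3) we have $m(u)\leq t(u)$ and $b_1(K_u)\geq t(u)-1$. There is
no hyperbolic block in $K_u$, so $P(u)=m(u)+1$. Thus
\begin{equation}\label{tail}
s(u)\geq t(u)-m(u)\geq 0.
\end{equation}

{\em (ii) The vertex $u$ is not a tail, and $m(u)=0$.} Then $K_u$ contains exactly one
block $C$ which is not elliptic. It is hyperbolic, so $u$ does not lie over $T$. By
\ref{blocks}\,c) we have $P(u)=p(C)\leq 2+b_1(C)\leq 2+b_1(K_u)$. Thus $s(u)\geq 0$.

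{\em (iii) The vertex $u$ is not a tail, and $m(u)\geq 1$.} We call such a vertex a
{\em root}. By \ref{basic}\,c) we have $P(u)=m(u)$, so $s(u)\geq 2-m(u)$.

\vspace{1mm}

Only a root can contribute negatively, and we show that the tails compensate for it.
We claim that for every tail or root $u$,
\begin{equation}\label{conn}
m(u)-1\leq\sum_{w\to u}\big(t(w)-1\big),
\end{equation}
where the sum is over the arrows with head $u$. Consider the graph $K_u-\{u^+\}$ if $u$
is a tail, and the graph $K_u$ if $u$ is a root. It is connected. Its vertices are
those of the blocks, say $c$ blocks, and the tails $w$ of the arrows $w\to u$, say $d$
of them. Contract each block to a point. We get a connected graph with $c+d$ vertices,
in which every edge has an end at one of the $w$. So $c+d-1\leq\sum_wt(w)$, and
(\ref{conn}) follows from $m(u)\leq c$.

For a root $r$, let $T_r$ be the set of tails from which a chain of arrows leads to $r$.
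At most one arrow leaves each vertex, and none leaves a root. So the sets $T_r$ are
pairwise disjoint. Moreover, every $w\in T_r$ has its head in $T_r\cup\{r\}$, and every
arrow with head in $T_r\cup\{r\}$ has its tail in $T_r$. By (\ref{tail}) and
(\ref{conn}), each $u\in T_r$ satisfies
$$s(u)\geq\big(t(u)-1\big)-\sum_{w\to u}\big(t(w)-1\big).$$
When we add these inequalities, only the arrows with head $r$ survive:
$$\sum_{u\in T_r}s(u)\geq\sum_{w\to r}\big(t(w)-1\big)\geq m(r)-1.$$
Hence $s(r)+\sum_{u\in T_r}s(u)\geq 1$. All the remaining vertices have $s(u)\geq 0$.
\end{proof}

\section{The Betti numbers of the link}

\subsection{}{\bf The inequalities.}

\subsubsection{}{\bf Proof of theorem \ref{thmB}.}\
If $\Delta$ is a point, then a) and b) are trivial, and c) and d) follow from
\ref{coh}\,a) and \ref{iso}. Otherwise we use the pieces $\Delta_{\alpha}$ of
\ref{pieces}.

\vspace{1mm}

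a) By \ref{main} and \ref{book}\,a) we have
$\max\{0,-3\chi(\Delta_{\alpha})\}\leq\sigma_{\alpha}$. The sum of the $\sigma_{\alpha}$
is at most $\sigma$, and $\sigma\leq h^{1,1}(L)$ by \ref{sigma}.

\vspace{1mm}

b) The group $\pi_1(\Delta)$ is the free product of the groups $\pi_1(\Delta_{\alpha})$
and a free group. If it is trivial or infinite cyclic, then $\chi(\Delta)\geq 0$ and
there is nothing to prove. Otherwise the wedge contains no circle, and all the pieces
except one, say $\Delta_0$, are simply connected. A simply connected complex of
dimension $\leq 2$ has $\chi\geq 1$. So $\chi(\Delta)\geq\chi(\Delta_0)$, and a) applies.

\vspace{1mm}

c) By \ref{coh}\,a) we have $H^1(L)=H^1(\Delta)$. Classes which come from different
summands of the wedge have product zero in $H^2(\Delta)$, hence in $H^2(L)$. So either
$b_1(L)\leq 1$, or $b_1(L)=b_1(\Delta_{\alpha})$ for a single $\alpha$. In the second
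case a) and \ref{coh}\,c) give
$$b_1(L)=1+b_2(\Delta_{\alpha})-\chi(\Delta_{\alpha})
\leq 1+b_2(\Delta)+\tfrac13h^{1,1}(L)\leq 1+b_2(L).$$

d) The first statement is \ref{iso}\,a). Suppose that there is no isotropic class. By
\ref{main},
$$2\big(z_{\alpha}-\chi(\Delta_{\alpha})\big)\leq\chi(\Delta_{\alpha})+\sigma_{\alpha}
\leq 1+b_2(\Delta_{\alpha})+\sigma_{\alpha}.$$
The left side is even, and $b_2(\Delta_{\alpha})+\sigma_{\alpha}$ is a non-negative
integer. Therefore
$$z_{\alpha}-\chi(\Delta_{\alpha})\leq b_2(\Delta_{\alpha})+\sigma_{\alpha}.$$
Using \ref{iso}\,b), (\ref{euler}) and \ref{book}, we find
\begin{align*}
b_1(L)=1+b_2(\Delta)-\chi(\Delta)
&\leq 1+b_2(\Delta)+\sum_{\alpha}\big(z_{\alpha}-\chi(\Delta_{\alpha})\big)\\
&\leq 1+2b_2(\Delta)+\sigma.
\end{align*}
By \ref{sigma} and \ref{coh}\,c) this is at most $1+2b_2(L)$. \qed

\subsubsection{}{\bf Proof of theorem \ref{thmA}\,a).}\
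If $b_2(L)=0$, then by \ref{thmB}\,d) there is no isotropic class, and
$b_1(L)\leq 1$. \qed

\subsection{}{\bf Constructing singularities.}

\subsubsection{}\label{constr}{\bf Proof of theorem \ref{thmA}\,b).}\
Take an irreducible rational nodal plane curve with at least $b$ nodes, and blow up all
but $b$ of them. Next blow up $c-1$ smooth points of its strict transform, and add the
$c-1$ new exceptional curves to the strict transform. We get a connected nodal curve $C$
with $c$ rational components $C_j$, and with $b_1(C)=b$ and $b_2(C)=c$. Finally blow up
sufficiently many smooth points of $C$ on each component, and replace $C$ by its strict
transform. Then $C$ lies on a smooth surface $\Sigma$, and $C\cdot C_j<0$ for all $j$.

Let $X$ be the total space of the line bundle $\mathcal L=\mathcal O_{\Sigma}(C)$, and
regard $C$ as a curve in the zero section. It is a local complete intersection in $X$
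with normal bundle $\mathcal L|_C\oplus\mathcal L|_C$, and $\mathcal L^{-1}|_C$ is ample.
By Grauert's criterion [Gr, \S 3], a compact connected analytic subspace of positive
dimension with negative normal bundle can be contracted to a point. So $C$ contracts to
a normal isolated threefold singularity.

Its link $L$ is the boundary of a regular neighbourhood $U$ of $C$ in $X$. We have
$H^k(U,L)\simeq H_{6-k}(C)=0$ for $k\leq 3$. Hence $H^k(L)\simeq H^k(C)$ for $k\leq 2$.
\qed

\vspace{2mm}

For $c=1$ and large $b$, these singularities show that the inequality in
\ref{thmB}\,d) can fail when there is an isotropic class.

\subsubsection{}{\bf Example.}\
Let $M_b$ be the connected sum of $b$ copies of $S^1\times S^4$. It is stably
parallelizable, its cup products satisfy the conditions of [DH], and by [KK] its
fundamental group is that of the link of a threefold singularity. However, its Betti
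numbers are $(1,b,0,0,b,1)$. So for $b\geq 2$ neither $M_b$ nor any $5$-manifold with the
same rational homology is the link of an isolated complex singularity.

\subsubsection{}\label{cusps}{\bf Example. -- Cusp singularities.}\
By the semipurity theorem [PS, Ch.~6], $H^3(E)$ is pure of weight $3$ and
$H^2(E)\to H^2(L)$ is surjective. The first fact says that
$H^2(\tilde{E}^1)\to H^2(\tilde{E}^2)$ is surjective. So \ref{coh}\,b) is in fact an
equality.

A three-dimensional cusp singularity of Tsuchihashi [T] has a resolution in which
$\Delta$ triangulates a closed surface, each $E_i$ is a toric surface, and the double
curves on $E_i$ form its toric boundary. Then $h^{1,1}(E_i)=|\Lambda_i|-2$, and
$$h^{1,1}(L)=(2e-2v)-e-v=-3\chi(\Delta).$$
Such cusps exist with $\chi(\Delta)<0$, so the constant $3$ in \ref{thmB}\,a) and b)
cannot be improved.

For a Hilbert modular cusp of a totally real cubic field, $\Delta$ is a torus and $L$ is a
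bundle of $3$-tori over it. Here $H^k(L)=H^k(\Delta)$ for $k\leq 2$. Thus
$(b_1,b_2)=(2,1)$, and equality holds in \ref{thmB}\,c).

\subsubsection{}{\bf Remark.}\
Two questions are not settled here. The first is whether a rational homology
$S^1\times S^4$ can be a link, which is the case $(b_1,b_2)=(1,0)$. The second is whether
the Betti numbers of links are restricted for singularities of dimension at least four.
Our proof uses in \ref{coh}\,b) that each double stratum is a curve, so that it imposes
only one condition on $\bigoplus_iH^2(E_i)$.

\end{document}
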